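\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\St}{\mathcal S^1}
\newcommand{\LL}{\mathscr L}
\newcommand{\cc}{\mathfrak c}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The largest space for the Gearhart--Pr\"uss theorem]
{Abstract Parabolic Operators and the Largest Function Space
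for the Gearhart--Pr\"uss Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abstract parabolic operators, homogeneous function spaces,
Gearhart--Pr\"uss theorem, Wiener amalgam spaces}

\begin{abstract}
Let $A$ be a semigroup generator on a Banach space $X$ whose resolvent is
bounded by $M$ on the imaginary axis. Baskakov and Krishtal inverted the
operator $\LL=-d/dt+A$ on the functions with absolutely summable spectrum in
a homogeneous space $\F$. We invert it on the larger space $\F_{us}$ of
functions with unconditionally summable spectrum and show that
$\|\LL^{-1}\|\le M(1+\pi M)$. This contains both their theorem and the
Gearhart--Pr\"uss theorem. The order of the estimate is sharp, and the space
cannot be enlarged: for $X=C[0,1]$ and every $\F$, it is exactly the
intersection of the ranges of all such operators $\LL$. We also find the
exact H\"older regularity that guarantees bounded solutions when
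$X=L^p(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be the generator of a $C_0$-semigroup $T$ on a complex Banach space
$X$, and let $\F=\F(\RR,X)$ be a homogeneous function space, such as $L^p$,
$C_b$, $C_0$, or a space of periodic or almost periodic functions. The subject
of this paper is the range of the operator
\[
\LL=\LL_{A,\F}=-d/dt+A:\ D(\LL)\subset\F\to\F;
\]
see Definitions \ref{defhom} and \ref{defop}.

For $\F=L^p$ or $C_0$, invertibility of $\LL$ is equivalent to hyperbolicity
of $T$, that is, to the absence of unimodular points in $\sigma(T(1))$
\cite{B96,CL}. One would like to have a test in terms of the resolvent
$R(\la,A)=(A-\la I)^{-1}$. Let $\GP(X)$ be the class of generators on $X$ with
\begin{equation}\label{gp}
i\RR\subset\rho(A)\quad\text{and}\quad
M=M(A)=\sup_{\la\in\RR}\|R(i\la,A)\|<\infty .
\end{equation}
By the theorem of Gearhart and Pr\"uss \cite{Ge,P}, in a Hilbert space $\LL$
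is invertible exactly when $A\in\GP(X)$. In Banach spaces this is false
\cite{GVW}. Baskakov and Krishtal proposed to keep both the arbitrary space
$X$ and the hypothesis \eqref{gp}, and to shrink the function space to the
space $\F_{as}$ of functions with absolutely summable spectrum.

\begin{thm}[{\cite[Theorem 4.1]{BK}}]\label{old}
If $A\in\GP(X)$, then $\LL$ is invertible in $\F_{as}$ and
$\|\LL^{-1}\|\le\frac{18}{\pi}M(4+4M+2M^2)^{1/2}$.
\end{thm}

We determine how much shrinking is really needed. The answer is the space
$\F_{us}$ of functions with \emph{unconditionally} summable spectrum
(Definition \ref{defus}), which satisfies $\F_{as}\subset\F_{us}\subset\F$.

\begin{thm}\label{intro}
Let $\F=\F(\RR,X)$ be a homogeneous space.
\begin{enumerate}
\item If $A\in\GP(X)$, then $\LL$ is invertible in $\F_{us}$ and in
$\F_{as}$, and in both spaces $\|\LL^{-1}\|\le M(1+\pi M)$.
\item If $X$ contains a complemented copy of $C([0,1],X)$, for instance if
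$X=C[0,1]$, then
\[
\F_{us}=\bigcap_{A\in\GP(X)}\Imm\LL_{A,\F}.
\]
\item For $X=C[0,1]$ and $\F=C_b$, the estimate in \textup{(1)} is attained up
to an absolute constant factor, in both spaces and for every $M>0$.
\end{enumerate}
\end{thm}

In the classical cases the new space has a simple description. If $X$ is a
Hilbert space, then $L^2_{us}=L^2$. Thus (1) contains the Gearhart--Pr\"uss
theorem, whereas $L^2_{as}$ consists of continuous functions. For an arbitrary
$X$ and $\F=C_b$, let $y_n$ be the part of $y$ with frequencies near
$n\in\ZZ$. Then
\[
\|y\|_{as}=\sum_{n}\sup_t\|y_n(t)\|,\qquad
\|y\|_{us}=\sup_t\sum_{n}\|y_n(t)\|.
\]
The second norm is finite even for some functions that are not uniformly
continuous.

Apart from \cite{BK}, the closest earlier work treats the resolvent as a
Fourier multiplier. Latushkin and Shvydkoy \cite{LS} characterized
hyperbolicity by the $L^p$-multiplier property. Weis and Wrobel \cite{WW}
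showed that, in a space of Fourier type $q$, a resolvent bound in the right
half-plane gives exponential decay with a loss of $2/q-1$ derivatives.
Rozendaal and Veraar \cite{RV} derived such results from $(L^p,L^q)$
multiplier theorems, with a smaller loss, governed by type and cotype, when
the resolvent is $R$-bounded. See \cite{DRV,R} for later developments. Under
a resolvent bound alone these methods give sufficient smoothness conditions,
while Theorem \ref{intro}(2) is a necessary and sufficient condition on the
individual right-hand side.

The exponent $2/q-1$ also follows from Theorem \ref{intro}(1), and we claim
no novelty for its sufficiency. We prove, however, that for bounded solutions
on the line it is exact on $X=L^p(0,1)$ itself. We also show that on
$L^1(0,1)$ and $C[0,1]$ the class $C^{1,\alpha}$ of admissible right-hand
sides in \cite[Remark 4.1]{BK} cannot be replaced by $C^1$.

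The uniform decomposition of the frequency axis is taken from \cite{BK}. For
$\F=L^\infty$ our space is a vector-valued Wiener amalgam space in the sense
of Feichtinger \cite{F}, and in that case the qualitative part of (1) is
closely related to the multiplier theorems in \cite{CN,T}. Our examples use
translations measured in two different norms, an idea that goes back to
Greiner, Voigt and Wolff \cite{GVW}.

Section \ref{prelim} introduces and describes the space $\F_{us}$. Section
\ref{basic} identifies the solutions of $\LL x=y$ by means of the resolvent.
Part (1) of Theorem \ref{intro} and a converse to it are proved in Section
\ref{inv}, and part (2) is proved in Section \ref{max}. Section \ref{ex}
contains part (3), the H\"older thresholds, and an application to non-linear
equations.

\section{Preliminaries}\label{prelim}

Throughout, $X\ne\{0\}$ is a complex Banach space, $S(t)x(s)=x(s+t)$, and
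$\hat f(\la)=\int_\RR f(t)e^{-i\la t}dt$. The letter $c$ stands for positive
constants that may change from one occurrence to the next. The Stepanov space
$\St=\St(\RR,X)$ has the norm $\sup_a\int_a^{a+1}\|x(t)\|dt$. By
$L^1_s(\RR,B(X))$ we mean the strongly measurable functions $F$ for which
$\|F(\cdot)\|$ has an integrable majorant, and $\|F\|_1$ is the infimum of the
integrals of the majorants.

\subsection{Homogeneous spaces and symbols}\

\begin{defn}[\cite{BK}]\label{defhom}
A Banach space $\F$ of $X$-valued functions on $\RR$ is \emph{homogeneous} if
\begin{enumerate}
\item[(H1)] $\F$ embeds continuously in $\St$;
\item[(H2)] each $S(t)$ is an isometry of $\F$;
\item[(H3)] each $B\in B(X)$ acts pointwise on $\F$, with norm at most $\|B\|$;
\item[(H4)] each $F\in L^1_s(\RR,B(X))$ acts on $\F$ by convolution, with norm
at most $\|F\|_1$.
\end{enumerate}
It is \emph{spectrally homogeneous} if, in addition, multiplication by
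$e^{i\la\cdot}$ is an isometry of $\F$ for each $\la\in\RR$.
\end{defn}

The non-degeneracy axiom of \cite{BK} is omitted, since it follows from (H1).

Let $\K$ be the set of scalar functions $f$ with $\hat f\in C_c^\infty(\RR)$,
and let $Z$ be a Banach space. A strongly continuous function
$m:\RR\to B(X,Z)$ is a \emph{symbol} if, for every $f\in\K$, the inverse
Fourier transform $m^f$ of $\hat fm$ belongs to $L^1(\RR,B(X,Z))$. The Fourier
transforms of functions in $L^1_s$ are symbols. So are all functions of class
$C^2$ in the operator norm, by two integrations by parts. For
$y\in\St(\RR,X)$ and $z\in\St(\RR,Z)$ we write
\[
z=m[y]\quad\text{if}\quad f*z=m^f*y\ \text{ for all } f\in\K .
\]
There is at most one such $z$, because $\K$ contains an approximate identity.
The relation is linear in $m$ and in $y$, and it is preserved when $y$ and $z$
pass to limits in $\St$. The symbols $\hat F$, $e^{is\cdot}I$ and a constant
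$B$ give $F*y$, $S(s)y$ and $By$, respectively.

\begin{lem}\label{comp}
A product $m_1m_2$ of symbols is a symbol. If $m_2[y]$ exists, then
$m_1[m_2[y]]=(m_1m_2)[y]$, and either side exists if the other does.
\end{lem}

\begin{proof}
Given $f\in\K$, take $g\in\K$ with $\hat g=1$ on $\supp\hat f$. Then
$(m_1m_2)^f=m_1^f*m_2^g$, and
$m_1^f*m_2[y]=m_1^f*g*m_2[y]=(m_1m_2)^f*y$.
\end{proof}

\subsection{Functions with unconditionally summable spectrum}\

Let $\phi(t)=(1-\cos t)/(\pi t^2)$, so that
$\hat\phi(\la)=\max\{1-|\la|,0\}$ and $\|\phi\|_1=1$. Fix $\psi\in\K$ with
$\hat\psi=1$ on $[-1,1]$ and $\supp\hat\psi\subset[-2,2]$. For $n\in\ZZ$ and
$y\in\St$ put
\[
\phi_n=e^{in\cdot}\phi,\quad \psi_n=e^{in\cdot}\psi,\quad
y_n=\phi_n*y,\quad \Sigma y(t)=\sum_{n\in\ZZ}\|y_n(t)\|.
\]
Note that $\sum_n\hat\phi_n=1$ and $y_n=\psi_n*y_n$. The space $\F_{as}$
consists of all $y\in\F$ with $\|y\|_{as}=\sum_n\|y_n\|_\F<\infty$. The norm
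in \cite{BK} has an extra factor $5$, which does not affect operator norms.

A bounded sequence $C=(C_n)_{n\in\ZZ}$ in $B(X)$, with
$\|C\|=\sup_n\|C_n\|$, defines the symbol
\[
m_C=\sum_{n\in\ZZ}\hat\phi_nC_n .
\]
Termwise convolution with $f\in\K$ shows that
\begin{equation}\label{series}
m_C[y]=\sum_nC_ny_n
\end{equation}
whenever the series converges in $\St$, and also whenever
$\Sigma y\in\St(\RR,\CC)$. Let $\cc$ be the Banach space of those bounded
sequences $C$ for which $C_nv\to0$ as $|n|\to\infty$ for every $v\in X$.

\begin{defn}\label{defus}
A function $y\in\F$ has \emph{unconditionally summable spectrum} if $m_C[y]$
exists and belongs to $\F$ for every $C\in\cc$. Such functions form the space
$\F_{us}$, with the norm
\[
\|y\|_{us}=\max\Big\{\|y\|_\F,\ \sup_{C\in\cc,\ \|C\|\le1}\|m_C[y]\|_\F\Big\}.
\]
\end{defn}

\begin{prop}\label{banach}
$\F_{us}$ is a Banach space satisfying \textup{(H1)--(H3)}. It contains
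$\F_{as}$, and $\|y\|_{us}\le\|y\|_{as}$.
\end{prop}

\begin{proof}
Let $y\in\F_{us}$. For $f\in\K$ the sum $f*m_C[y]=\sum_nC_n(f*y_n)$ is finite.
Hence the map $C\mapsto m_C[y]$ from $\cc$ to $\F$ has a closed graph, and
$\|y\|_{us}<\infty$. If $(y^j)$ is a Cauchy sequence in $\F_{us}$, then
$y^j\to y$ in $\F$, and $m_C[y^j]$ converges in $\F$ uniformly for
$\|C\|\le1$. Its limit must be $m_C[y]$, which proves completeness. Properties
(H2) and (H3) follow from $m_C[S(t)y]=S(t)m_C[y]$ and
$m_C[By]=m_{(C_nB)}[y]$. The last assertion follows from \eqref{series},
applied to $C\in\cc$ and to $C_n\equiv I$.
\end{proof}

\begin{lem}\label{key}
Let $m:\RR\to B(X)$ be a symbol. Suppose that there are $t_k\in\RR$ and
$E^k=(E^k_n)_n\in\cc$, $k\in\ZZ$, with $\kappa=\sum_k\|E^k\|<\infty$ and
\[
m(\la)=\sum_{k\in\ZZ}e^{it_k\la}E^k_n\qquad(n\in\ZZ,\ |\la-n|\le1).
\]
Then $y\mapsto m[y]$ is an operator of norm at most $\kappa$ on $\F_{us}$ and
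on $\F_{as}$.
\end{lem}

\begin{proof}
Let $y\in\F_{us}$, and let $C$ be any bounded sequence in $B(X)$. Then
$CE^k=(C_nE_n^k)_n\in\cc$, so the series
\[
z_C=\sum_kS(t_k)\,m_{CE^k}[y]
\]
converges absolutely in $\F$, and $\|z_C\|_\F\le\kappa\|C\|\|y\|_{us}$. For
$f\in\K$ the function $f*z_C$ is the convolution of $y$ with the kernel
\[
\sum_k\sum_nC_nE^k_n\,S(t_k)(f*\phi_n).
\]
Only finitely many $n$ occur here, so this series converges in $L^1$. Its
Fourier transform is $\hat fm_Cm$. Thus $z_C=(m_Cm)[y]$.

The choice $C_n\equiv I$ gives $m[y]\in\F$ and
$\|m[y]\|_\F\le\kappa\|y\|_{us}$. By Lemma \ref{comp}, $z_C=m_C[m[y]]$ for
every $C$, whence $\|m[y]\|_{us}\le\kappa\|y\|_{us}$. Finally, a sequence $C$
with a single non-zero entry $I$ gives
$\phi_n*m[y]=\sum_kS(t_k)E^k_ny_n$. This yields the estimate in $\F_{as}$.
\end{proof}

\begin{prop}
$\F_{us}$ is homogeneous in an equivalent norm.
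\end{prop}

\begin{proof}
For $F\in L^1_s(\RR,B(X))$, expand $\hat F\hat\psi_n$ in a Fourier series on
$[n-2,n+2]$. With $t_k=\pi k/2$, the coefficients are
$E^k_n=\frac\pi2(F*\psi_n)(-t_k)$. The Riemann--Lebesgue lemma gives
$E^k\in\cc$, and
\[
\sum_k\|E^k\|\le\frac\pi2\|F\|_1\sup_s\sum_k|\psi(s-t_k)|.
\]
By Lemma \ref{key}, $\|F*y\|_{us}\le c\|F\|_1\|y\|_{us}$. Hence
$\max\{\|y\|_{us},\sup_{\|F\|_1\le1}\|F*y\|_{us}\}$ is an equivalent norm, and
it satisfies (H1)--(H4).
\end{proof}

All estimates below refer to the norm of Definition \ref{defus}.

\subsection{The space $\F_{us}$ in classical cases}\

\begin{prop}\label{concrete}\
\begin{enumerate}
\item If $X$ is a Hilbert space, then $L^2_{us}=L^2$ isometrically.
\item If $\F=L^\infty$ or $C_b$, then
$\F_{us}=\{y\in\F:\sup\Sigma y<\infty\}$ and $\|y\|_{us}=\sup\Sigma y$.
\item If $1\le p<\infty$, then
$L^p_{us}\supset\{y\in L^p:\Sigma y\in L^p(\RR)\}$, with equality if $X$
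contains a copy of $c_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Plancherel's theorem, since $\|m_C(\la)\|\le\|C\|$.

If $\Sigma y\in L^p(\RR)$, $1\le p\le\infty$, then \eqref{series} gives
$y\in L^p_{us}$ and $\|y\|_{us}\le\|\Sigma y\|_p$. The sums in \eqref{series}
are continuous, because for every $a>0$
\[
\sum_n\sup_{|t|\le a}\|y_n(t)\|\le
\int_\RR\sup_{|t|\le a}|\psi(t-s)|\,\Sigma y(s)\,ds<\infty .
\]

For the converse in (2), fix $t$, $N$ and a unit vector $v$. For $|n|\le N$
choose rank one contractions with $C_ny_n(t)=\|y_n(t)\|v$, and let the other
$C_n$ be zero. This gives $\sum_{|n|\le N}\|y_n(t)\|\le\|y\|_{us}$.

For the converse in (3), choose functionals $v_1^*,v_2^*,\dots$ of norm at
most one such that $\sup_j\operatorname{Re}v_j^*(v)=\|v\|$ on the separable
subspace spanned by the values of all $y_n$. Fix $N$ and $L$. For $|n|\le N$
let $C_nv=(v^*_{j(n)}(v))_j$, where $j$ runs over all maps
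$\{-N,\dots,N\}\to\{1,\dots,L\}$. We regard this finite vector as an element
of $c_0\subset X$, and let the other $C_n$ be zero. Then $\|C\|\le c$. As
$L\to\infty$, the $c_0$-norm of $\sum_nC_ny_n(t)$ increases to
$\sum_{|n|\le N}\|y_n(t)\|$. By monotone convergence,
$\|\Sigma y\|_p\le c\|y\|_{us}$.
\end{proof}

\begin{exmp}\label{chirp}
Let $y(t)=e^{it^2/2}v$ with $v\ne0$. Then $\|y_n(t)\|=\|y_0(t-n)\|$, and $y_0$
is a non-zero multiple of the inverse Fourier transform of
$\hat\phi(\la)e^{-i\la^2/2}v$. Thus $y_0\ne0$ and $y_0(t)=O(t^{-2})$, so that
$y\in(C_b)_{us}\setminus(C_b)_{as}$. The inclusion is therefore strict for
every $X$.
\end{exmp}

Recall that $X$ has \emph{Fourier type} $q\in(1,2]$ if the Hausdorff--Young
inequalities $L^q(0,2\pi)\to\ell^{q'}$ and $\ell^q\to L^{q'}(0,2\pi)$ hold for
$X$-valued Fourier series. The space $L^p(0,1)$, $1<p<\infty$, has Fourier
type $\min\{p,p'\}$; see \cite[Section 2.4]{HNVW}. We write $C^{0,\alpha}$ for
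the bounded $\alpha$-H\"older functions, and $C^1$ for the functions $y$ with
$y,y'\in C_b$.

\begin{prop}\label{holder}
If $X$ has Fourier type $q$ and $2/q-1<\alpha\le1$, then
$C^{0,\alpha}\subset(\St)_{us}$.
\end{prop}

\begin{proof}
Let $y\in C^{0,\alpha}$. We have $y_n(t)=\int_0^{2\pi}e^{ins}g_t(s)ds$, where
$g_t$ is the $2\pi$-periodization of $\phi(\cdot)y(t-\cdot)$. Since $\phi$ and
$\phi'$ are $O(s^{-2})$, the functions $g_t$ are $\alpha$-H\"older uniformly
in $t$. The Hausdorff--Young inequality for $S(2^{-j})g_t-g_t$ bounds the
$\ell^{q'}$-norm of $(y_n(t))_{2^j\le|n|<2^{j+1}}$ by $c2^{-j\alpha}$. The
$\ell^q$-norm of this block is then at most $c2^{j(2/q-1-\alpha)}$, which is
summable in $j$.

For a finite set $\Lambda\subset\ZZ$ and $\|C\|\le1$,
\[
\sum_{n\in\Lambda}C_ny_n(t)=
\int_\RR\psi(t-s)\sum_{n\in\Lambda}e^{in(t-s)}C_ny_n(s)\,ds .
\]
Integrate the norm over $t\in[a,a+1]$, replace $|\psi(t-s)|$ by its maximum
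over these $t$, and apply the second Hausdorff--Young inequality. The
$\St$-norm of the left side is then at most
$c\sup_s\|(y_n(s))_{n\in\Lambda}\|_{\ell^q}$. Hence the series \eqref{series}
converges in $\St$.
\end{proof}

\section{Mild solutions and the resolvent of $A$}\label{basic}

\begin{defn}\label{defop}
For $x,y\in\St$ we write $\LL x=y$ if $x$ has a continuous representative with
\[
x(t)=T(t-s)x(s)-\int_s^tT(t-\tau)y(\tau)\,d\tau,\qquad s\le t .
\]
For a subspace $\G\subset\St$, the operator $\LL_{A,\G}$ is obtained by
requiring $x,y\in\G$. We say that $\LL$ is \emph{invertible in} $\G$ if this
operator is bijective.
\end{defn}

By \cite[Proposition 3.1.16]{ABHN}, an equivalent requirement is that
\begin{equation}\label{integrated}
\int_s^tx\in D(A)\quad\text{and}\quad
x(t)-x(s)=A\int_s^tx-\int_s^ty,\qquad s\le t.
\end{equation}
For smooth $x$ and $y$ this means that $x(t)\in D(A)$ and
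$-x'(t)+Ax(t)=y(t)$ for all $t$, since $A$ is closed.

Fix $\omega$ larger than the growth bound of $T$. Let
$G(t)=-e^{-\omega t}T(t)$ for $t\ge0$ and $G(t)=0$ for $t<0$. Then
$G\in L^1_s(\RR,B(X))$ and $\hat G(\la)=R(\omega+i\la,A)$. The next two lemmas
are versions of standard facts; compare \cite{BK,LS}.

\begin{lem}\label{conv}
For $x,y\in\St$, we have $\LL x=y$ if and only if $x=G*(y-\omega x)$. In
particular, the relation $\LL x=y$ is closed in $\St\times\St$, is preserved
by convolution with $f\in\K$, and implies $x\in C_b$.
\end{lem}

\begin{proof}
Put $w=y-\omega x$. Equation \eqref{integrated} does not change when $(A,y)$
is replaced by $(A-\omega I,w)$. Hence $\LL x=y$ means that
\[
x(t)=e^{-\omega(t-s)}T(t-s)x(s)+\int_s^tG(t-\tau)w(\tau)\,d\tau,\qquad s\le t.
\]
The function $G*w$ is bounded and continuous, and it satisfies this identity.
Conversely, $x\in\St$ is bounded along some sequence $s\to-\infty$, and in the
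limit we get $x=G*w$.
\end{proof}

For $A\in\GP(X)$ put $r(\la)=r_A(\la)=R(i\la,A)$. This function is smooth in
the operator norm, so it is a symbol.

\begin{lem}\label{mult}
Let $A\in\GP(X)$ and $x,y\in\St$. Then $\LL x=y$ if and only if $x=r[y]$.
Moreover, $r(\la)v\to0$ as $|\la|\to\infty$ for every $v\in X$.
\end{lem}

\begin{proof}
By the resolvent identity, the symbols $a=I+\omega\hat G$ and $b=I-\omega r$
satisfy $ba=I$, $b\hat G=r$ and $ar=\hat G$. By Lemma \ref{conv}, $\LL x=y$
means that $a[x]=\hat G[y]$. Applying $b$ and using Lemma \ref{comp}, we get
$x=r[y]$. Applying $a$ gives the converse. The last assertion follows from
$r=b\hat G$, the boundedness of $b$, and the Riemann--Lebesgue lemma.
\end{proof}

\section{Invertibility of the operator $\LL$ in $\F_{us}$}\label{inv}

Our first main result is the following.

\begin{thm}\label{main}
Let $\F$ be a homogeneous space, and let $A$ generate a $C_0$-semigroup
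on $X$.
\begin{enumerate}
\item If $A\in\GP(X)$, then $\LL$ is invertible in $\F_{us}$ and in
$\F_{as}$, and in both spaces
\begin{equation}\label{est}
\|\LL^{-1}\|\le M(1+\pi M).
\end{equation}
\item If $\F\ne\{0\}$ is spectrally homogeneous and $\LL$ is invertible in
$\F_{us}$, then $A\in\GP(X)$ and $M\le\|\LL^{-1}\|$.
\end{enumerate}
\end{thm}

For every $M$, the bound \eqref{est} is less than $2/5$ of the bound in
Theorem \ref{old}. It comes from an expansion of the resolvent whose
coefficients have one summable majorant on all the intervals $[n-1,n+1]$.

\begin{lem}\label{expand}
If $A\in\GP(X)$, then $r$ satisfies the hypothesis of Lemma \ref{key} with
$\kappa\le M+\pi M^2$.
\end{lem}

\begin{proof}
Expand $g_n(u)=r(n-1+u)$, $0\le u\le2$, in the cosine series
$\sum_{k\ge0}a_{n,k}\cos t_ku$, where $t_k=\pi k/2$ and
\[
a_{n,0}=\frac12\int_0^2g_n(u)\,du,\qquad
a_{n,k}=\int_0^2g_n(u)\cos t_ku\,du,\quad k\ge1 .
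\]
Put $\mu=4M/\pi$. Then $\|a_{n,0}\|\le M$, and $\|a_{n,k}\|\le\mu$ for
$k\ge1$. Two integrations by parts give
\[
a_{n,k}=t_k^{-2}\Big((-1)^kg_n'(2)-g_n'(0)-\int_0^2g_n''(u)\cos t_ku\,du\Big).
\]
Since $r'=ir^2$ and $r''=-2r^3$, we obtain $\|a_{n,k}\|\le\beta/k^2$ with
$\beta=8M^2(1+\mu)/\pi^2$. In particular, the series converges uniformly to
$g_n$. If $\mu\le4/3$, then
\[
\sum_{k\ge1}\sup_n\|a_{n,k}\|\le\frac{\pi^2\beta}{6}\le\frac{28}{9}M^2<\pi M^2 .
\]
If $\mu>4/3$, the same sum is at most
\[
\int_0^\infty\min\Big\{\mu,\frac{\beta}{t^2}\Big\}dt=2\sqrt{\mu\beta}
=\frac{2\sqrt{128(1+1/\mu)}}{\pi^2}M^2\le\frac{2\sqrt{224}}{\pi^2}M^2<\pi M^2 .
\]
Set $E^0_n=a_{n,0}$, and $E_n^k=\frac12e^{it_k(1-n)}a_{n,|k|}$ for
$k\in\ZZ\setminus\{0\}$. Each $E^k$ belongs to $\cc$ by Lemma \ref{mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemmas \ref{key} and \ref{expand}, the map $y\mapsto r[y]$ has norm at
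most $M(1+\pi M)$ on both spaces. By Lemma \ref{mult}, it is the inverse
of $\LL$.

(2) The operator $\LL$ is closed, so $K=\|\LL^{-1}\|$ is finite. Fix
$\la\in\RR$ and $0<\varepsilon<1/K$. Let $\G$ consist of the functions in $\F$
whose distributional Fourier transform is supported in
$\Delta=[\la-\varepsilon,\la+\varepsilon]$. Functions in $\F$ with compact
spectrum are smooth and belong to $\F_{as}$, and $\G$ is a closed subspace of
$\F_{us}$.

Suppose that $x\in\F_{us}$ and $\LL x\in\G$. For $f\in\K$ with
$\supp\hat f\cap\Delta=\emptyset$ we have $\LL(f*x)=0$, and hence $f*x=0$. So
$x\in\G$. Thus $\LL$ is invertible in $\G$, with an inverse of norm at
most $K$.

By the interpolation formula that underlies Bernstein's inequality, the
operator $d/dt-i\la$ acts on $\G$ as a series of translations whose
coefficients have absolute sum $\varepsilon$. Its norm is therefore at most
$\varepsilon$. Hence $\LL_{A,\G}+d/dt-i\la$ has an inverse of norm at most
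$K/(1-K\varepsilon)$. This operator is $x\mapsto(A-i\la I)x(\cdot)$, on its
maximal domain in $\G$.

Take a non-zero element of $\F$, and apply to it a suitable rank one operator,
a modulation, and a convolution. This produces a non-zero scalar function $g$
such that $gv\in\G$ for all $v\in X$. By (H3), $\|gv\|_{us}$ is a constant
multiple of $\|v\|$. If $(A-i\la I)v=0$, then $gv$ is in the kernel, so $v=0$.
Solving $(A-i\la I)x(t)=g(t)v$ shows that $A-i\la I$ is onto and that
$x=gR(i\la,A)v$. Thus $\|R(i\la,A)\|\le K/(1-K\varepsilon)$. It remains to let
$\varepsilon\to0$.
\end{proof}

\begin{rem}
If $X$ is a Hilbert space and $\F=L^2$, then by Proposition \ref{concrete}(1)
the theorem says that $\LL$ is invertible in $L^2$ if and only if \eqref{gp}
holds. This is the Gearhart--Pr\"uss theorem.
\end{rem}

\section{Maximality of the space $\F_{us}$}\label{max}

We write $Z\prec X$ if there are $J\in B(Z,X)$ and $P\in B(X,Z)$ with $PJ=I$.
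Our second main result concerns the spaces for which
\begin{equation}\label{big}
C([0,1],X)\prec X .
\end{equation}
Milutin's theorem states that $C(K)$ is isomorphic to $C[0,1]$ for every
uncountable compact metric space $K$ \cite[Section 4.4]{AK}. Hence \eqref{big}
holds for $X=C[0,1]$. Taking injective tensor products, we see that it also
holds for $X=C([0,1],Y)$, where $Y$ is any Banach space.

\begin{thm}\label{maximal}
Let $X$ satisfy \eqref{big}, let $\F=\F(\RR,X)$ be a homogeneous space, and
let $y\in\F$. The following are equivalent:
\begin{enumerate}
\item $y\in\F_{us}$;
\item $y\in\Imm\LL_{A,\F}$ for every $A\in\GP(X)$;
\item $y\in\Imm\LL_{A,\F}$ for every $A\in\GP(X)$ that generates a $C_0$-group.
\end{enumerate}
In particular, $\F_{us}$ is the largest subspace of $\F$ in which $\LL$ is
invertible for all $A\in\GP(X)$.
\end{thm}

Some hypothesis on $X$ is necessary: in a Hilbert space every $y\in C_b$
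satisfies (2). For the proof we build a group whose resolvent encodes all the
symbols $m_C$. We include a parameter $p$, which will be needed in
Section \ref{ex}.

Let either $1\le p<\infty$ and $Y=\CC$, or $p=\infty$ and $Y$ be any Banach
space. For a $Y$-valued Schwartz function $f$ put
\[
(\nu_1(f),\nu_2(f))=
\begin{cases}
(\|f\|_p,\ \|\hat f\|_p),&p\ge2,\\
(\|\hat f\|_p,\ \|f\|_p),&p<2 .
\end{cases}
\]
Both norms are invariant under translations and modulations, and
\begin{equation}\label{module}
\nu_j(\eta f)\le\|\hat\eta\|_1\,\nu_j(f),\qquad \eta\in C_c^\infty(\RR).
\end{equation}
If $\supp f\subset[-1,1]$, then
\begin{equation}\label{local}
\|\hat f\|_\infty\le c\,\nu_2(f),\qquad \nu_2(f)\le c\,\nu_1(f).
\end{equation}
The first estimate is H\"older's inequality; for $p\ge2$ it is applied to
$2\pi\hat f=\hat\eta*\hat f$, where $\eta=1$ on $[-1,1]$. The second follows
from the H\"older and Hausdorff--Young inequalities.

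Fix a smooth function $\chi\ge0$ supported in $[-1,1]$, with $\chi=1$ on
$[-\frac14,\frac14]$ and $\int\chi=1$. Let $w_1(s)=e^{-|s|}$ and
$w_2(s)=e^{|s|}$, and for smooth $f$ put
\[
N_jf(s)=\nu_j(\chi\,S(s)f),\qquad \|f\|_{Z_j}=\|w_j\,N_jf\|_p,\qquad j=1,2.
\]
Let $C_b^\infty$ be the space of $Y$-valued functions that are bounded
together with all their derivatives. Let $Z_1$ be the completion of
$C_b^\infty$ in the first norm, and let $Z_2$ be the completion of
$C_c^\infty=C_c^\infty(\RR,Y)$ in the second. Smooth cut-offs show that
$C_c^\infty$ is dense in $Z_1$ as well. Put $Z=Z_1\oplus Z_2$.

Since $N_2(\chi h)$ vanishes outside $[-2,2]$, and since
$\chi h=\int_{-2}^2\chi\cdot\chi(\cdot-s)h\,ds$, the estimates \eqref{module}
and \eqref{local} give
\begin{equation}\label{couple}
\|\chi h\|_{Z_2}\le c\,\nu_2(\chi h)\le c\,\nu_1(\chi h)\le c\,\|h\|_{Z_1},
\qquad h\in C_b^\infty .
\end{equation}
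We have $N_j(S(t)f)=S(t)N_jf$. So the translations form $C_0$-groups on $Z_1$
and $Z_2$, with $\|S(t)\|\le e^{|t|}$. The dense invariant subspaces
$C_b^\infty$ and $C_c^\infty$ consist of differentiable vectors, and hence
they are cores. By \eqref{couple} and the bounded perturbation theorem, the
closure of
\[
A_0(h,f)=(h',\,f'+\chi h),\qquad (h,f)\in C_b^\infty\oplus C_c^\infty,
\]
generates a $C_0$-group $T_0$ on $Z$. We denote the closure by $A_0$ too.

\begin{lem}\label{model}
We have $A_0\in\GP(Z)$. For $g\in C_c^\infty$, the first component of
$R(i\la,A_0)(0,g)$ is $e^{i\la\cdot}\hat g(\la)$.
\end{lem}

\begin{proof}
Multiplication by $e^{i\la\cdot}$ is an invertible isometry $V_\la$ of $Z$,
and $(A_0-i\la I)V_\la=V_\la A_0$. It is therefore enough to treat $\la=0$.

We first show that $A_0$ is bounded below. For smooth $u$ and $s_1\le s_2$,
\begin{equation}\label{ftc}
\nu_j\big(\chi\,(S(s_2)u-S(s_1)u)\big)\le\int_{s_1}^{s_2}N_ju'(\tau)\,d\tau .
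\end{equation}
Take $(h,f)$ in the core, and put $g=f'+\chi h$ and $v=\int\chi h=\int g$.
Since $\int g=\int_\RR\big(\int\chi\,S(s)g\big)ds$, the first estimate in
\eqref{local} gives
\[
\|v\|\le c\int_\RR N_2g\le c\|g\|_{Z_2}.
\]
Next,
\[
\chi\,(h-v)=\int_{-2}^2(S(\tau)\chi)\,\chi\,(h-S(\tau)h)\,d\tau .
\]
By \eqref{module} and \eqref{ftc}, it follows that
$N_1h(0)\le c(\|h'\|_{Z_1}+\|g\|_{Z_2})$.

Now apply \eqref{ftc} to $h$ on the interval between $0$ and $s$. Apply it
also to the compactly supported function $f$, on $[s,\infty)$ if $s\ge0$ and
on $(-\infty,s]$ if $s<0$. We obtain
\begin{align*}
w_1N_1h&\le N_1h(0)\,w_1+e^{-|\cdot|}*(w_1N_1h'),\\
w_2N_2f&\le e^{-|\cdot|}*(w_2N_2f').
\end{align*}
Young's inequality gives $\|h\|_{Z_1}\le c(\|h'\|_{Z_1}+\|g\|_{Z_2})$ and
$\|f\|_{Z_2}\le2\|g-\chi h\|_{Z_2}$. Together with \eqref{couple}, this proves
that $\|(h,f)\|\le c\|A_0(h,f)\|$.

It remains to see that the range is dense. Given $u,g\in C_c^\infty$, let
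$h\in C_b^\infty$ be the primitive of $u$ with $\int\chi h=\int g$. Then
$g-\chi h$ has a primitive $f\in C_c^\infty$, and $A_0(h,f)=(u,g)$. If $u=0$,
then $h$ is the constant $\hat g(0)$.
\end{proof}

The next lemma uses the familiar retraction given by the short-time Fourier
transform; compare \cite[Chapter 11]{Gr}.

\begin{lem}\label{retract}
If $p<\infty$, then $Z\prec L^p(0,1)$. If $p=\infty$, $X$ satisfies
\eqref{big}, and $Y=X$ or $Y=\CC$, then $Z\prec X$.
\end{lem}

\begin{proof}
Let $\E=L^p(\RR^2)$ if $p<\infty$, and $\E=C_0(\RR^2,Y)$ if $p=\infty$. Write
$\nu_j(f)=\|U_jf\|_p$, where $U_j$ is the identity or the Fourier transform.
The formula
\[
(J_jf)(s,\cdot)=w_j(s)\,U_j(\chi\,S(s)f),\qquad f\in C_c^\infty,
\]
defines an isometry $J_j:Z_j\to\E$. The functions $\Phi$ for which
$s\mapsto\Phi(s,\cdot)$ is a compactly supported continuous map into the
Schwartz class are dense in $\E$, and they include $J_jC_c^\infty$. For such
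$\Phi$ put
\[
P_j\Phi=\|\chi\|_2^{-2}\int_\RR w_j(s)^{-1}S(-s)
\big(\chi\,U_j^{-1}\Phi(s,\cdot)\big)\,ds\in C_c^\infty .
\]
Then $P_jJ_jf=f$. By \eqref{module} and the inequality
$w_j(t)\le e^{|t-s|}w_j(s)$,
\[
w_j(t)\,N_j(P_j\Phi)(t)\le c\int_{t-2}^{t+2}\|\Phi(s,\cdot)\|_p\,ds .
\]
So $P_j$ is bounded, and $Z\prec\E\oplus\E$. For $p<\infty$ the latter space
is isomorphic to $L^p(0,1)$.

Let $p=\infty$. The space $C([0,1],X)$ is the direct sum of the affine
functions and the functions vanishing at both ends. Hence \eqref{big} gives
$X\oplus X\prec X$ and $C_0(\RR,X)\prec X$. It follows that
$\E\prec C_0(\RR,C_0(\RR,X))\prec X$, and then $\E\oplus\E\prec X$.
\end{proof}

\begin{lem}\label{transfer}
Let $J\in B(Z,X)$ and $P\in B(X,Z)$ satisfy $PJ=I$. Then there is a group
generator $A\in\GP(X)$ such that $Pr_A=r_{A_0}P$ and $AJ=JA_0$ on $D(A_0)$.
\end{lem}

\begin{proof}
Take the group $T(t)=JT_0(t)P+e^{-t}(I-JP)$. Its generator satisfies
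$r_A(\la)=Jr_{A_0}(\la)P-(1+i\la)^{-1}(I-JP)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
Theorem \ref{main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is
trivial. Assume (3), and take $p=\infty$ and $Y=X$. Since
$\|h(0)\|\le N_1h(0)\le\|h\|_{Z_1}$, the formula $Q(h,f)=h(0)$ defines an
operator $Q\in B(Z,X)$. We claim that
\begin{equation}\label{allB}
(Qr_{A_0}B)[y]\ \text{ exists and lies in $\F$ for every } B\in B(X,Z).
\end{equation}
Suppose first that $B$ is right invertible, and let $A$ be given by Lemma
\ref{transfer} with $P=B$. Then $r_A[y]\in\F$ by (3) and Lemma \ref{mult}. As
$Qr_{A_0}B=(QB)r_A$ and $QB\in B(X)$, the claim for this $B$ follows from
(H3). The right invertible operators form an open subset of $B(X,Z)$, which is
non-empty by Lemma \ref{retract}. They therefore span $B(X,Z)$, and
\eqref{allB} follows by linearity.

Now let $C\in\cc$. By \eqref{big}, there are bounded operators
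\[
\iota:C([0,2\pi],X)\to X,\qquad \Pi:X\to C([0,2\pi],X),\qquad \Pi\iota=I.
\]
Put $\tilde C_nv=\iota(e^{in\cdot}C_nv)$, so that $\tilde C\in\cc$. The first
inequality in \eqref{couple} shows that finite sums satisfy
\begin{equation}\label{czero}
\Big\|\chi\sum_ne^{in\cdot}v_n\Big\|_{Z_2}\le
c\sup_\xi\sum_n|\hat\chi(\xi-n)|\,\|v_n\|\le c\sup_n\|v_n\|.
\end{equation}
Since $\tilde C_nv\to0$, the series
$Bv=\sum_n(0,\chi e^{in\cdot}\tilde C_nv)$ converges in $Z$ and defines an
operator $B\in B(X,Z)$. By Lemma \ref{model}, the symbol $m=Qr_{A_0}B$ is
\[
m(\la)=\sum_n\hat\chi(\la-n)\tilde C_n ,
\]
and $m[y]\in\F$ by \eqref{allB}.

Finally, we replace $\hat\chi$ by $\hat\phi$. We have
$\operatorname{Re}\hat\chi>0$ on $[-\frac32,\frac32]$, so there is $f\in\K$
with $\hat f\hat\chi=1$ on $[-1,1]$. Then $u=f*\phi\in L^1(\RR)$ satisfies
$\hat u\hat\chi=\hat\phi$. Define $F\in L^1_s(\RR,B(X))$ by
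\[
F(s)v=u(s)\,(\Pi v)(s\bmod2\pi).
\]
Then $F(s)\tilde C_n=u(s)e^{ins}C_n$, and so
$\hat F(\la)\tilde C_n=\hat u(\la-n)C_n$. It follows that $\hat Fm=m_C$. By
Lemma \ref{comp} and (H4), $m_C[y]=F*m[y]\in\F$. Hence $y\in\F_{us}$.
\end{proof}

\begin{rem}
A space satisfying \eqref{big} contains $c_0$. So, by Proposition
\ref{concrete}, for such $X$ and $1\le p\le\infty$ a function
$y\in L^p(\RR,X)$ admits a solution in $L^p$ for every $A\in\GP(X)$ if and
only if $\sum_n\|(\phi_n*y)(\cdot)\|\in L^p(\RR)$.
\end{rem}

\section{Examples}\label{ex}

We use the construction of Section \ref{max} with $Y=\CC$. Let $X=L^p(0,1)$
if $p<\infty$, and $X=C[0,1]$ if $p=\infty$. Lemmas \ref{retract} and
\ref{transfer} give an isomorphic embedding $J:Z\to X$ and a group generator
$A\in\GP(X)$. For $h\in C_b^\infty$, the definition of $A_0$ shows that
\begin{equation}\label{pair}
x^h(t)=J(S(t)h,\,0),\qquad y^h(t)=J(0,\,\chi\,S(t)h)
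\end{equation}
satisfy $\LL x^h=y^h$. Thus the solution measures $h$ in the stronger norm
$\nu_1$, while the right-hand side measures it in the weaker norm $\nu_2$.

\begin{thm}\label{sharp}
Let $X=C[0,1]$ and $\F=C_b(\RR,X)$. There is $c>0$ such that, for every $M>0$,
some generator in $\GP(X)$ with resolvent bound $M$ satisfies
$\|\LL^{-1}\|\ge cM(1+M)$ both in $\F_{us}$ and in $\F_{as}$.
\end{thm}

\begin{proof}
Let $\tau=M/M(A)$ and consider the generator $A/\tau$, for which
$M(A/\tau)=M$. The right-hand sides $e^{i\la\cdot}v$ have norm $\|v\|$ in both
spaces, so $\|\LL^{-1}\|\ge M$. This settles the case $\tau<1$.

For $\tau\ge1$ let $N=\lfloor\tau\rfloor$ and $h=\sum_{n=1}^Ne^{in\cdot}$.
Then $\|y^h\|_\infty\le c$ by \eqref{czero}, while
$\|x^h(0)\|\ge c|h(0)|=cN$. The functions $x(t)=\tau x^h(t/\tau)$ and
$y(t)=y^h(t/\tau)$ satisfy $-x'+(A/\tau)x=y$. The frequencies of the
trigonometric polynomial $y$ lie in $[0,1]$, so $y_n=0$ for $n\ne0,1$. Hence
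\[
\|y\|_{us}\le\|y\|_{as}\le2\|y\|_\infty\le c,\qquad
\|x\|_{as}\ge\|x\|_{us}\ge c\tau N\ge cM^2 .\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{intro}. We do not claim that the
coefficient $\pi$ in \eqref{est} is the best possible.

\begin{thm}\label{threshold}\
\begin{enumerate}
\item Let $X=L^p(0,1)$, $1<p<\infty$, and $0<\alpha\le1$. The equation
$\LL x=y$ has a bounded solution for all $A\in\GP(X)$ and all
$y\in C^{0,\alpha}$ if and only if $\alpha>|2/p-1|$.
\item Let $X=L^1(0,1)$ or $X=C[0,1]$. There are a group generator
$A\in\GP(X)$ and a function $y\in C^1$ for which $\LL x=y$ has no solution
in $\St$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Sufficiency follows from Proposition \ref{holder}, Theorem \ref{main} with
$\F=\St$, and Lemma \ref{conv}. For necessity it is enough to consider
$p\ne2$ and $\alpha=|2/p-1|$, so that $0<\alpha<1$. Suppose that, for the
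generator in \eqref{pair}, every $y\in C^{0,\alpha}$ admits a bounded
solution. The solution is unique by Lemma \ref{mult}, and the closed graph
theorem gives $\|x\|_\infty\le c\|y\|_{C^{0,\alpha}}$. Apply this to
\eqref{pair} with $\supp h\subset[-\frac14,\frac14]$, so that $\chi h=h$. By
\eqref{couple} and \eqref{module},
\begin{equation}\label{false}
\nu_1(h)\le c\Big(\nu_2(h)+\sup_{t\ne0}|t|^{-\alpha}\nu_2(S(t)h-h)\Big).
\end{equation}

Take a non-zero smooth function $\eta$ supported in $[-\frac14,\frac14]$, with
$\eta\ge0$ and $\hat\eta\ge0$. Put
\[
\eta_j=2^{j/\max\{p,p'\}}\eta(2^j\cdot),\qquad h=\eta_1+\dots+\eta_L .
\]
By scaling,
\[
\nu_1(\eta_j)=\nu_1(\eta),\quad \nu_2(\eta_j)=2^{-j\alpha}\nu_2(\eta),\quad
\nu_2(\eta_j')=2^{j(1-\alpha)}\nu_2(\eta').
\]
Therefore $\nu_2(h)\le c$ and
\[
\nu_2(S(t)h-h)\le c\sum_{j\ge1}2^{-j\alpha}\min\{1,2^j|t|\}\le c|t|^\alpha ,
\]
uniformly in $L$. On the other hand, $\eta_j$ and $\hat\eta_j$ are
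non-negative, so $\nu_1(h)^p\ge\sum_j\nu_1(\eta_j)^p=L\nu_1(\eta)^p$. For
large $L$ this contradicts \eqref{false}.

(2) Solutions in $\St$ are bounded. So, if the assertion failed, the same
argument would give $\nu_1(h)\le c(\nu_2(h)+\nu_2(h'))$ for smooth $h$
supported in $[-\frac14,\frac14]$.

For $p=1$, let $h$ run through mollifications of the indicator of
$[-\frac18,\frac18]$. Then $\|h\|_1+\|h'\|_1$ stays bounded, while
$\|\hat h\|_1\to\infty$ by Fatou's lemma.

For $p=\infty$, let $h=\sum_{j=1}^L\eta(2^j\cdot)$. Then
$h(0)=L\eta(0)\to\infty$, while
\[
(1+|\xi|)|\hat h(\xi)|\le\sum_{j\ge1}2^{-j}(1+|\xi|)\hat\eta(2^{-j}\xi)\le c .
\]
Both cases give a contradiction.
\end{proof}

Our last example extends the non-linear result \cite[Theorem 5.1]{BK} to
right-hand sides in $(C_b)_{us}$, such as the one in Example \ref{chirp}. Let
$X$ be arbitrary, and let $F(v)=\sum_{k=1}^dF_k(v,\dots,v)$, where
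$F_k:X^k\to X$ are bounded $k$-linear maps.

\begin{thm}
Let $A\in\GP(X)$, $\kappa=M(1+\pi M)$, $\beta>0$ and $y\in(C_b)_{us}$. Suppose
that
\[
\theta=\kappa\sum_{k=1}^dk(2k+3)\|F_k\|\beta^{k-1}<1
\quad\text{and}\quad \kappa\|y\|_{us}\le(1-\theta)\beta .
\]
Then the equation $\LL x=y+F(x)$ has exactly one solution $x\in(C_b)_{us}$
with $\|x\|_{us}\le\beta$.
\end{thm}

\begin{proof}
Let $x^1,\dots,x^k\in(C_b)_{us}$. The function $z=F_k(x^1,\dots,x^k)$ is the
sum of the functions $F_k(x^1_{n_1},\dots,x^k_{n_k})$, and the sum of their
pointwise norms is bounded. The spectrum of each term lies within distance $k$
of $n_1+\dots+n_k$, so its convolution with $\phi_n$ is non-zero for at most
$2k+3$ values of $n$. Hence
\[
\Sigma z\le(2k+3)\|F_k\|\ \phi*(\Sigma x^1\cdots\Sigma x^k).
\]
By Proposition \ref{concrete}(2),
$\|z\|_{us}\le(2k+3)\|F_k\|\prod_j\|x^j\|_{us}$. In view of \eqref{est}, the
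map $x\mapsto\LL^{-1}(y+F(x))$ has Lipschitz constant at most $\theta$ on the
ball $\|x\|_{us}\le\beta$ and sends this ball into itself. The contraction
principle completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} F.~Albiac and N.~J. Kalton, \emph{Topics in Banach Space Theory},
Springer, New York, 2006.

\bibitem{ABHN} W.~Arendt, C.~J.~K. Batty, M.~Hieber, and F.~Neubrander,
\emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed.,
Birkh\"auser, Basel, 2011.

\bibitem{B96} A.~G. Baskakov, \emph{Semigroups of difference operators in
spectral analysis of linear differential operators}, Funct. Anal. Appl., 30
(1996), pp.~149--157.

\bibitem{BK} A.~G. Baskakov and I.~A. Krishtal, \emph{Harmonic and spectral
analysis of abstract parabolic operators in homogeneous function spaces},
arXiv:1501.04958.

\bibitem{CL} C.~Chicone and Y.~Latushkin, \emph{Evolution Semigroups in
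Dynamical Systems and Differential Equations}, Amer. Math. Soc., Providence,
1999.

\bibitem{CN} E.~Cordero and F.~Nicola, \emph{Remarks on Fourier multipliers
and applications to the wave equation}, arXiv:0802.2801.

\bibitem{DRV} C.~Deng, J.~Rozendaal, and M.~Veraar, \emph{Improved polynomial
decay for unbounded semigroups}, arXiv:2407.09323.

\bibitem{F} H.~G. Feichtinger, \emph{Banach convolution algebras of Wiener
type}, in Functions, Series, Operators (Budapest, 1980), North-Holland,
Amsterdam, 1983, pp.~509--524.

\bibitem{Ge} L.~Gearhart, \emph{Spectral theory for contraction semigroups on
Hilbert space}, Trans. Amer. Math. Soc., 236 (1978), pp.~385--394.

\bibitem{GVW} G.~Greiner, J.~Voigt, and M.~Wolff, \emph{On the spectral bound
of the generator of semigroups of positive operators}, J. Operator Theory, 5
(1981), pp.~245--256.

\bibitem{Gr} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis},
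Birkh\"auser, Boston, 2001.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis,
\emph{Analysis in Banach Spaces, Vol.~I}, Springer, Cham, 2016.

\bibitem{LS} Y.~Latushkin and R.~Shvydkoy, \emph{Hyperbolicity of semigroups
and Fourier multipliers}, arXiv:math/0107205.

\bibitem{P} J.~Pr\"uss, \emph{On the spectrum of $C_0$-semigroups}, Trans.
Amer. Math. Soc., 284 (1984), pp.~847--857.

\bibitem{R} J.~Rozendaal, \emph{Operator-valued $(L^p,L^q)$ Fourier
multipliers and stability theory for evolution equations}, arXiv:2204.02223.

\bibitem{RV} J.~Rozendaal and M.~Veraar, \emph{Stability theory for semigroups
using $(L^p,L^q)$ Fourier multipliers}, arXiv:1710.00891.

\bibitem{T} S.~I. Trapasso, \emph{Time-frequency analysis of the Dirac
equation}, arXiv:1909.09842.

\bibitem{WW} L.~Weis and V.~Wrobel, \emph{Asymptotic behavior of
$C_0$-semigroups in Banach spaces}, Proc. Amer. Math. Soc., 124 (1996),
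pp.~3663--3671.

\end{thebibliography}

\end{document}
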